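\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}

\title[Wigner--von Neumann type potentials]{A short proof of Lukic's theorem on slowly decaying Wigner--von Neumann type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lukic proved that a half-line Schr\"odinger operator whose potential has generalized bounded variation and lies in $L^1+L^p$ has purely absolutely continuous spectrum on $(0,\infty)$ outside an explicit finite set. We give a short proof. One convolution splits the potential into smooth oscillating components, and a polynomial in these components solves the Riccati equation up to an integrable error. Neither the combinatorial identities of the earlier proofs nor subordinacy theory is needed.
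\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Schr\"odinger operators on $(0,\infty)$ whose potentials oscillate and decay slowly. Von Neumann and Wigner~\cite{vNW} found a potential with leading term $-8x^{-1}\sin 2x$ for which $1$ is an eigenvalue inside the continuous spectrum. Finite sums of terms $\lambda x^{-\gamma}\cos(\alpha x+\xi)$ were then studied by Atkinson~\cite{Atkinson}, Harris--Lutz~\cite{HarrisLutz} and others. When $\gamma>\frac12$, the only possible positive eigenvalues are the numbers $\alpha^2/4$. For a decaying potential of bounded variation there are none, by a theorem of Weidmann~\cite{Weidmann}. Lukic~\cite{Lukic13} unified these results, and reached every $\gamma>0$, by working in the following class.

\begin{defn}
Let $A=\{\phi_1,\dots,\phi_L\}$ consist of $L$ distinct real numbers. We say that $V$ has \emph{generalized bounded variation} with set of phases $A$ if
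\begin{equation}\label{decomp}
V=\beta_1+\dots+\beta_L+W,
\end{equation}
where $W\in L^1(0,\infty)$ and each $e^{i\phi_lx}\beta_l(x)$ has finite total variation on $(0,\infty)$.
\end{defn}

Throughout, $V$ is real-valued and belongs to $L^1+L^p$ for a positive integer $p$. In particular,
\begin{equation}\label{decay}
\lim_{x\to\infty}\int_x^{x+1}|V(t)|\,dt=0.
\end{equation}
We recall some textbook consequences; see \cite{LukicBook,Teschl}. The expression $-d^2/dx^2+V$ is regular at $0$ and limit point at $\infty$. For $\theta\in[0,\pi)$, the boundary condition $u'(0)\sin\theta=u(0)\cos\theta$ makes it a self-adjoint operator $H_\theta$ with essential spectrum $[0,\infty)$. If $\Im z>0$ and $\psi$ is a nonzero $L^2$ solution of $-\psi''+V\psi=z\psi$, put
\begin{equation}\label{mfun}
m_\theta(z)=\frac{\psi'(0)\cos\theta+\psi(0)\sin\theta}{\psi(0)\cos\theta-\psi'(0)\sin\theta}.
\end{equation}
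This is a Herglotz function. Its measure $\mu_\theta$ is the vague limit of $\frac1\pi\Im m_\theta(E+i\epsilon)\,dE$ as $\epsilon\downarrow0$, and $H_\theta$ is unitarily equivalent to multiplication by $E$ in $L^2(\mu_\theta)$. Here ``vague'' refers to continuous test functions of compact support.

\begin{thm}[Lukic {\cite[Theorem 1.1]{Lukic13}}]\label{main}
Suppose that $V\in L^1+L^p$ is real-valued and has generalized bounded variation with set of phases $A$. Let
\begin{equation}\label{Sp}
S_p=\Bigl\{\frac{\eta^2}4\Bigm|\eta\in\bigcup_{k=1}^{p-1}(\underbrace{A+\dots+A}_{k\text{ times}})\Bigr\}.
\end{equation}
For every $\theta$, the restriction of $\mu_\theta$ to $(0,\infty)\setminus S_p$ is mutually absolutely continuous with Lebesgue measure, with a continuous and strictly positive density. Moreover,
\begin{enumerate}[\rm (i)]
\item $\sigma_{\mathrm{ac}}(H_\theta)=[0,\infty)$;
\item $\sigma_{\mathrm{sc}}(H_\theta)=\emptyset$;
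\item $\sigma_{\mathrm{pp}}(H_\theta)\cap(0,\infty)$ is contained in the finite set $S_p$.
\end{enumerate}
\end{thm}

Continuity of the density is not stated in \cite{Lukic13}, though it also follows from the locally uniform estimates there. Separate constructions of Kr\"uger~\cite{Kruger}, in the discrete case, and of Lukic~\cite{Lukic13} show that sums of several phases can really produce eigenvalues. We do not revisit those examples.

The proof in \cite{Lukic13} repeatedly integrates the Pr\"ufer equations by parts, at energy $E=\eta^2/4$, and has to overcome two difficulties. First, it meets denominators $K\eta-\phi_{l_1}-\dots-\phi_{l_k}$ with $K\ge2$. Their zeros need not correspond to points of $S_p$, and they are shown to be removable by convolution identities for two doubly indexed families of rational functions. Second, it meets nonoscillating terms, which are shown not to affect the amplitude by a symmetry of a sum over lattice paths and permutations. The same scheme underlies the extensions to infinitely many phases by Lukic~\cite{Lukic14} and to periodic backgrounds by Lukic--Ong~\cite{LukicOng}. The latter paper resolves the second difficulty by a Wronskian argument, but still needs the convolution identities.

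We instead solve the Riccati equation $y'+y^2=V-E$ up to an $L^1$ error, with $y$ close to $i\sqrt E$. The linearization at $i\sqrt E$ is $d/dx+i\eta$, so only denominators with $K=1$ ever appear. We then measure the size of a solution $u$ by $|u'-yu|^2/\Im y$. The logarithmic derivative of this quantity is controlled by the error alone, so there are no nonoscillating terms to examine.

The ingredients have classical sources. Gilbert--Harris--Riehl~\cite{GHR} used series solutions of the Riccati equation to study the spectral function at large energies for potentials of Wigner--von Neumann type. Removing oscillating terms order by order is the method of averaging, developed for linear systems with decaying coefficients by Burd--Karakulin~\cite{BurdKarakulin} and Nesterov~\cite{Nesterov}; see also \cite{HarrisLutz}. A quadratic recursion similar to \eqref{rec} below appears in \cite[(1.9)]{Lukic14}, where it is tied to the Pr\"ufer expansion through the convolution identities. Other sources are credited where they are used. Our contribution is to combine these ideas so that neither difficulty arises.

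Section~\ref{S2} decomposes the potential. Section~\ref{S3} introduces the amplitude and relates it to $\mu_\theta$. Section~\ref{S4} constructs $y$ and proves Theorem~\ref{main}.

\section{Generalized bounded variation}\label{S2}

We first replace the $\beta_l$ by smooth functions in $L^p$. In \cite[Section 2]{Lukic13} this is done by mollifying, after Weidmann, and then separating the phases by combinations of translates. A single convolution does both.

\begin{lemma}\label{Lb}
Under the hypotheses of Theorem~\ref{main}, there are smooth functions $b_1,\dots,b_L$ on $[0,\infty)$, tending to $0$ at infinity, such that
\begin{equation}\label{rho}
\rho:=\Bigl|V-\sum_{l=1}^Lb_l\Bigr|+\sum_{l=1}^L|b_l'+i\phi_lb_l|+\sum_{l=1}^L|b_l|^p\in L^1(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Extend the functions in \eqref{decomp} by zero to $\mathbb R$. Then $\gamma_j(x)=e^{i\phi_jx}\beta_j(x)$ has bounded variation on $\mathbb R$. Cutting $\mathbb R$ into intervals of length $|t|$ shows that $\|\gamma_j(\cdot-t)-\gamma_j\|_1\le|t|\Var\gamma_j$. For $\kappa\in C_c^\infty(\mathbb R)$, write $\hat\kappa(\phi)=\int\kappa(t)e^{i\phi t}\,dt$. By Fubini's theorem, the function
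\[
(\kappa*\beta_j)(x)-\hat\kappa(\phi_j)\beta_j(x)
=e^{-i\phi_jx}\int\kappa(t)e^{i\phi_jt}\bigl(\gamma_j(x-t)-\gamma_j(x)\bigr)\,dt
\]
is integrable. So is $\kappa*W$, and therefore
\begin{equation}\label{filter}
\kappa*V-\sum_{j=1}^L\hat\kappa(\phi_j)\beta_j\in L^1.
\end{equation}

The functions $e^{i\phi_jt}$ are linearly independent, so there are $\kappa_l\in C_c^\infty(\mathbb R)$ with $\hat\kappa_l(\phi_j)=\delta_{jl}$. Set $b_l=\kappa_l*V$. This function is smooth, tends to $0$ by \eqref{decay}, and lies in $L^p$ by Young's inequality. Taking $\kappa=\kappa_l$ in \eqref{filter} gives $b_l-\beta_l\in L^1$, hence $V-\sum_lb_l\in L^1$. Taking $\kappa=\kappa_l'+i\phi_l\kappa_l$, for which $\hat\kappa(\phi_j)=i(\phi_l-\phi_j)\delta_{jl}=0$, gives $b_l'+i\phi_lb_l\in L^1$.
\end{proof}

\section{Pr\"ufer amplitudes}\label{S3}

Fix $\theta$. For $E>0$, let $u=u(x,E)$ be the real solution of
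\begin{equation}\label{ode}
-u''+Vu=Eu,\qquad u(0)=\sin\theta,\quad u'(0)=\cos\theta.
\end{equation}
Given a function $y$ with $\Im y>0$, define
\begin{equation}\label{Q}
Q_y=\frac{|u'-yu|^2}{\Im y}.
\end{equation}
Since $u$ and $u'$ are real and never vanish together, $Q_y>0$. For the constant $y=i\sqrt E$, this is a multiple of the squared Pr\"ufer amplitude $u'^2+Eu^2$. When $y$ solves the Riccati equation exactly, $Q_y$ is independent of $x$; it is then the Ermakov--Lewis invariant~\cite{Lewis}. The following lemma allows for an error.

\begin{lemma}\label{LQ}
Let $y\in C^1[x_0,\infty)$ with $\Im y>0$, and put $r=y'+y^2-V+E$. Then $\log Q_y$ is locally absolutely continuous on $[x_0,\infty)$, and almost everywhere
\[
|(\log Q_y)'|\le\frac{3|r|}{\Im y}.
\]
\end{lemma}

\begin{proof}
The function $Z=u'-yu$ is locally absolutely continuous and has no zeros. By \eqref{ode},
\[
Z'=(V-E-y')u-yu'=-yZ-ru.
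\]
Since $V-E$ is real, we also have $\Im y'=-2\Re y\,\Im y+\Im r$. Thus
\[
(\log|Z|^2)'=-2\Re y-2\Re\frac{ru}Z,\qquad
(\log\Im y)'=-2\Re y+\frac{\Im r}{\Im y}.
\]
Subtract these equations and use $|Z|\ge|\Im Z|=|u|\Im y$.
\end{proof}

The amplitude determines the spectral measure through a well-known formula; see Pearson~\cite{Pearson} and Carmona~\cite{Carmona}. For completeness we derive it from two standard facts \cite{LukicBook,Teschl}. First, for $\Im z>0$, the value $m_\theta(z)$ lies in the Weyl disk at $a$, which depends on the potential only through its restriction to $(0,a)$; in the limit point case, the radius of this disk tends to $0$ as $a\to\infty$. Second, if Herglotz functions converge pointwise to a Herglotz function, their measures converge vaguely to its measure.

\begin{lemma}\label{Lmu}
For every continuous $f$ with compact support in $(0,\infty)$,
\[
\int f\,d\mu_\theta=\lim_{a\to\infty}\int\frac{f(E)\,dE}{\pi\,Q_{i\sqrt E}(a,E)}.
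\]
\end{lemma}

\begin{proof}
Let $m^a$ and $\mu^a$ be the function \eqref{mfun} and its measure for the potential $V\chi_{(0,a)}$. By the two facts above, $m^a\to m_\theta$ pointwise and $\mu^a\to\mu_\theta$ vaguely.

The solution $\psi$ defining $m^a$ can be normalized by $\psi(a)=1$, $\psi'(a)=i\sqrt z$, and it then extends continuously to $z=E>0$. There the Wronskians $\psi u'-\psi'u$ and $\Im(\psi'\bar\psi)$ are constant on $[0,a]$. Hence the denominator in \eqref{mfun} equals $u'(a)-i\sqrt E\,u(a)\ne0$, so $m^a$ extends continuously to $(0,\infty)$, with
\[
\Im m^a(E)=\frac{\Im\bigl(\psi'(0)\overline{\psi(0)}\bigr)}{|\psi(0)\cos\theta-\psi'(0)\sin\theta|^2}
=\frac{\sqrt E}{|u'(a)-i\sqrt E\,u(a)|^2}.
\]
Thus $d\mu^a=dE/(\pi Q_{i\sqrt E}(a,E))$ on $(0,\infty)$.
\end{proof}

\section{Proof of Theorem 1.1}\label{S4}

Fix a compact interval $I\subset(0,\infty)\setminus S_p$, and write $\eta=2\sqrt E$ for $E\in I$. Let $b_l$ and $\rho$ be as in Lemma~\ref{Lb}. The constants implicit in $O(\cdot)$ below are independent of $x$ and of $E\in I$. The substitution $y=i\sqrt E+w$ turns the Riccati equation into $w'+i\eta w+w^2=V$, which we solve approximately by a polynomial in $b_1,\dots,b_L$.

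\begin{lemma}\label{Lw}
There is a function $w(x,E)$, smooth in $x\ge0$ and continuous in $E\in I$, which tends to $0$ uniformly on $I$ as $x\to\infty$ and satisfies
\begin{equation}\label{ric}
w'+i\eta w+w^2=V+O(\rho).
\end{equation}
\end{lemma}

\begin{proof}
If $p=1$, then $|V|\le\rho$ and we take $w=0$. Let $p\ge2$. For $n\in\mathbb Z_{\ge0}^L$, write
\[
|n|=\sum_ln_l,\qquad n\cdot\phi=\sum_ln_l\phi_l,\qquad b^n=\prod_lb_l^{n_l},
\]
and let $N=\{n\mid1\le|n|\le p-1\}$. By \eqref{Sp}, $\eta\ne n\cdot\phi$ for all $n\in N$ and $E\in I$. We can therefore define continuous functions $c_n(E)$ on $I$, for $n\in N$, by induction on $|n|$:
\begin{equation}\label{rec}
i(\eta-n\cdot\phi)\,c_n+\sum_{\substack{j,k\in N\\ j+k=n}}c_jc_k=
\begin{cases}1,&|n|=1,\\0,&|n|\ge2.\end{cases}
\end{equation}
Put $w=\sum_{n\in N}c_nb^n$. It tends to $0$ uniformly because the $c_n$ are bounded on $I$ and $b_l\to0$.

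The $b_l$ are bounded and $b_l'=-i\phi_lb_l+O(\rho)$, so the product rule gives
\[
(b^n)'=-i(n\cdot\phi)\,b^n+O(\rho).
\]
Also, each monomial of degree at least $p$ in $w^2$ is $O(\sum_l|b_l|^p)$, hence $O(\rho)$. Therefore
\[
w'+i\eta w+w^2=\sum_{n\in N}\Bigl(i(\eta-n\cdot\phi)\,c_n+\sum_{\substack{j,k\in N\\ j+k=n}}c_jc_k\Bigr)b^n+O(\rho).
\]
By \eqref{rec}, the sum on the right is $\sum_lb_l$, which is $V+O(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $y=i\sqrt E+w$, and choose $x_0$ so that $\Im y\ge\frac12\sqrt E$ for all $x\ge x_0$ and $E\in I$. By \eqref{ric}, $y'+y^2-V+E=O(\rho)$, so Lemma~\ref{LQ} gives
\[
(\log Q_y)'=O(\rho),\qquad x\ge x_0.
\]
Since $\rho\in L^1$, the continuous functions $E\mapsto\log Q_y(x,E)$ converge uniformly on $I$ as $x\to\infty$. Thus $Q_y$ converges uniformly to a continuous function $Q_\infty>0$.

Next, $|wu|\le E^{-1/2}|w|\,|u'-i\sqrt E\,u|$, so \eqref{Q} shows that
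\[
Q_y=\bigl(1+O(|w|)\bigr)\,Q_{i\sqrt E}\qquad\text{for }x\ge x_0.
\]
Hence $Q_{i\sqrt E}$ also converges to $Q_\infty$ uniformly on $I$. By Lemma~\ref{Lmu},
\[
d\mu_\theta(E)=\frac{dE}{\pi\,Q_\infty(E)}
\]
on the interior of $I$. As $I$ was arbitrary, $\mu_\theta$ is absolutely continuous on $(0,\infty)\setminus S_p$, with a continuous and strictly positive density.

This gives (iii). The spectrum in $(-\infty,0)$ is discrete and $S_p\cup\{0\}$ is finite, so the rest of $\mu_\theta$ is pure point. This gives (i) and (ii).
\end{proof}

\begin{remark}
For $p=3$, the function constructed in Lemma~\ref{Lw} is
\[
w=\sum_{l=1}^L\frac{b_l}{i(\eta-\phi_l)}
+\sum_{k,l=1}^L\frac{b_kb_l}{i(\eta-\phi_k)(\eta-\phi_l)(\eta-\phi_k-\phi_l)}.
\]
The exceptional set $S_3$ can be read directly from the denominators.
\end{remark}

\end{document}
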